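# Chiral boson, exclusion statistics and the edge states of Read–Rezayi droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the zero modes of the Laughlin, Moore–Read and all Read–Rezayi liquids that have a prescribed macroscopic density $\rho$. On a torus with $B$ flux quanta their number is $\exp[B\int s(\rho)+o(B)]$, where $s$ is the entropy of the generalized Pauli principle. The proof uses the physical inner product and assumes neither screening nor a spectral gap. It gives the free energy, the thermal density and the level density in every continuous potential. Near the bottom of the spectrum we obtain the chiral edge counting, with central charge $3k/(k+2)$, for droplets of arbitrary shape. The same formula covers macroscopic excitations, where the chiral boson description fails.

## I. Introduction

The low-lying excitations of a quantum Hall droplet are expected to form a chiral conformal field theory. Myung [1], following Stone and Wen [2], matched the holomorphic wave functions of a chiral boson with the neutral edge states of a circular Laughlin droplet. The argument compares the number of states at level $K$ and assumes that the energy depends only on angular momentum. Further wave functions were proposed there for the radial excitations. In a general trap the assumption fails, and the spectrum depends on the inner products of strongly correlated states.

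Later work has treated several parts of this problem. The inner products and effective Hamiltonian at low levels were derived under screening or locality hypotheses [3], and the limit of a very steep circular wall was solved [4]. For Laughlin states, Lieb, Rougerie and Yngvason proved a universal density bound [5], which together with [6] gives the ground-state energy in a slowly varying potential. Bulk gaps have recently been proved for particular parent Hamiltonians [7]. None of these results counts the excited states in a general potential.

On the other hand, zero modes at fixed flux or angular momentum are counted by exclusion statistics, both abelian [8] and non-abelian [9,10]. This counting is algebraic. It labels a nonorthogonal basis and does not locate the particles, so its use at each point of a trap has been a local density approximation.

In this paper we prove that this approximation is asymptotically exact for the whole Read–Rezayi series [11]. If $H_V$ is a continuous potential projected to the zero modes, then

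$$
\lim_{B\to\infty}\frac1B\log\operatorname{Tr}e^{-\beta H_V}=\max_\rho\int\big[s(\rho)-\beta V\rho\big]\,dA . \tag{1}
$$

The function $s$ and its central charge are known from the algebraic counting. The new result is that $s$ acts locally in the physical Hilbert space.

Section II introduces the model and states the theorem. In Sec. III we bound the Coulomb energy of an arbitrary zero mode. Sections IV and V bound the number of states from above and below. Section VI treats the edge states and their higher modes, and Sec. VII discusses the scope of the result.

## II. Zero modes and admissible patterns

### A. Zero modes

Let $\mathbb T=\mathbb C/\sqrt\pi(\mathbb Z+i\mathbb Z)$ and $dA=d^2z/\pi$. The torus has area 1, and a disk of radius $r$ has area $r^2$. One-particle states are holomorphic sections of a Hermitian line bundle $\mathfrak L$ of degree $B$ and constant curvature. For each point $a$ there is a *Gaussian frame* on the covering plane, in which the squared pointwise norm is $|f(z)|^2e^{-B|z-a|^2}$. We write $|\Psi(z)|$ for the pointwise norm and $\|\Psi\|$ for the $L^2$ norm.

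Fix integers $k\ge1$ and $M\ge0$, and put $\nu=k/(kM+2)$. The zero-mode space $\mathcal L_B$ consists of the holomorphic $N$-particle sections, symmetric for even $M$ and antisymmetric for odd $M$, that are locally of the form

$$
\Psi=\prod_{i<j}(z_i-z_j)^M F,\qquad F=0\ \text{ whenever } k+1 \text{ coordinates coincide}, \tag{2}
$$

with $F$ holomorphic. The case $k=1$ is the Laughlin liquid with exponent $m=M+2$, and $k=2$ is the Moore–Read liquid.

We fix a rational $n\in(0,\nu)$ and let $B\to\infty$ with $N=nB$. The mean value inequality gives

$$
\sup|\Psi|^2\le (CB)^N\|\Psi\|^2=e^{o(B^2)}\|\Psi\|^2 . \tag{3}
$$

### B. Patterns and their entropy

A pattern $l=(l_1,\dots,l_p)$ of integers is *admissible* if

$$
l_i=\lambda_i+M(i-1),\qquad 0\le\lambda_1\le\dots\le\lambda_p,\qquad \lambda_{i+k}\ge\lambda_i+2 . \tag{4}
$$

Order monomials lexicographically, starting with the last variable. The leading exponent of a polynomial of the form (2) is then admissible [10].

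To see this, suppose that $k+1$ entries of the leading exponent $\lambda$ of $F$ differ by at most one. Set these variables equal and extract the corresponding coefficient, which must vanish. Permutations of these entries contribute a positive multiple of the leading coefficient. Any other $k+1$ entries with the same sum would give a higher exponent after sorting, and so contribute nothing. This is a contradiction.

Summing $\lambda_i\ge2\lfloor(i-1)/k\rfloor$, we find that a zero mode vanishes to order at least

$$
d(p)=\tfrac12Mp(p-1)+\frac{p(p-k)_+}{k}\ \ge\ \frac{p^2}{2\nu}-Cp \tag{5}
$$

when $p$ particles approach one point. These orders add for disjoint groups of particles.

Let $Z(p,Q)$ count the admissible patterns with $l_p<Q$. For $M=0$, condition (4) allows at most $k$ particles in two adjacent orbitals. Patterns can be concatenated with one empty orbital between them. Hence $Q^{-1}\log Z(p,Q)$ has a concave limit $s_0(\rho)$ as $p/Q\to\rho\in(0,k/2)$. Its Legendre transform $P_0(y)$ is the logarithm of the largest eigenvalue of

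$$
T_{ab}=e^{y(a+b)/2}\,\mathbf 1_{a+b\le k},\qquad 0\le a,b\le k . \tag{6}
$$

For general $M$, the entropy and the pressure $P(y)=\max_\rho[s(\rho)+\rho y]$ are therefore

$$
s(\rho)=(1-M\rho)\,s_0\!\Big(\frac{\rho}{1-M\rho}\Big),\qquad P\big(y+MP_0(y)\big)=P_0(y). \tag{7}
$$

By (6), $P$ is smooth and $P(y)-\nu y_+$ decays exponentially at both ends. Thus $s$ is nonnegative, continuous and strictly concave on $[0,\nu]$.

Concatenating equally filled blocks of length about $\sqrt Q$ gives one more fact. For $p/Q\to\rho\in(0,\nu)$, there are $e^{Qs(\rho)+o(Q)}$ admissible patterns that satisfy, uniformly in $i$,

$$
l_i=i/\rho+o(Q). \tag{8}
$$

### C. The result

Let $\mathcal M$ be the weakly compact set of positive measures of mass $n$ on $\mathbb T$, and let $\mathcal A\subset\mathcal M$ consist of the densities $0\le\rho\le\nu$. Put $S(\rho)=\int s(\rho)\,dA$ on $\mathcal A$ and $S=-\infty$ elsewhere. The density of a configuration is $\mu_z=B^{-1}\sum_i\delta_{z_i}$. For $O\subset\mathcal M$, the symbol $\int_O$ means integration over $\{z:\mu_z\in O\}$.

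**Theorem.** *Let $\varepsilon>0$.*

*(a) Every $\rho\in\mathcal M$ has a neighborhood $O$ and a number $\kappa>0$ with the following property. For large $B$, there is a subspace of $\mathcal L_B$ of codimension at most $e^{B(S(\rho)+\varepsilon)}$ on which $\int_O|\Psi|^2\le e^{-\kappa B^2}\|\Psi\|^2$.*

*(b) For every $\rho\in\mathcal A$ and every neighborhood $O$ of $\rho$, there is $\kappa>0$ with the following property. For large $B$, there is a subspace of dimension at least $e^{B(S(\rho)-\varepsilon)}$ on which $\int_{O^c}|\Psi|^2\le e^{-\kappa B^2}\|\Psi\|^2$.*

*(c) Let $\mathcal E$ be a continuous real function on $\mathcal M$, let $\Pi$ be the orthogonal projection onto $\mathcal L_B$, and put $H=\Pi\,B\mathcal E(\mu_z)\,\Pi$. Then*

$$
\lim_{B\to\infty}\frac1B\log\operatorname{Tr}_{\mathcal L_B}e^{-H}=\max_{\rho\in\mathcal A}\,[S(\rho)-\mathcal E(\rho)] . \tag{9}
$$

Part (c) follows from the other two. Jensen's inequality in an eigenbasis gives $\operatorname{Tr}e^{-H}\le\operatorname{Tr}(\Pi e^{-B\mathcal E}\Pi)$. Cover $\mathcal M$ by finitely many neighborhoods from (a) on which $\mathcal E$ varies by at most $\varepsilon$. Since $\dim\mathcal L_B\le e^{CB}$, each of them satisfies

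$$
\operatorname{Tr}(\Pi\mathbf 1_O\Pi)\le e^{B(S(\rho)+\varepsilon)}+e^{CB-\kappa B^2}.
$$

This gives the upper bound in (9). The lower bound follows from (b) and the min–max principle.

## III. Coulomb energy of a zero mode

Let $G$ be the mean-zero Green function, $\partial\bar\partial G=1-\delta$. Near zero, $G(x)+\log|x|^2$ is smooth. Write

$$
U^\sigma=G*\sigma,\qquad \|\sigma\|_G^2=\int U^\sigma d\sigma=\int|\partial U^\sigma|^2dA .
$$

The potentials $U^\sigma$ with $\sigma\in\mathcal A$ are uniformly Lipschitz. The energy of the particles in the background $\sigma$ is

$$
W_\sigma(z)=\sum_{i<j}G(z_i-z_j)-B\sum_iU^\sigma(z_i)+\tfrac12B^2\|\sigma\|_G^2 . \tag{10}
$$

Choose a small $\tau$ with $\sqrt\pi/\tau$ an integer, and a standard radial mollifier $\eta$ of radius $\tau$. Let $\sigma_z$ minimize $\|\mu_z*\eta-\sigma\|_G^2$ over $\mathcal A$, and call the minimum $D(z)$. This background is analogous to the screening region of [5]. Finally, fix

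$$
\gamma=M+\frac2{k+1}<\gamma'<M+\frac2k=\frac1\nu . \tag{11}
$$

We shall find numbers $\delta_\tau$, tending to zero with $\tau$, such that for $B\ge B_0(\tau)$

$$
W_\sigma\ge-\delta_\tau B^2\quad(\sigma\in\mathcal A),\qquad
\int|\Psi(z)|^2e^{\gamma W_{\sigma_z}(z)}\le e^{\delta_\tau B^2}\|\Psi\|^2\quad(\Psi\in\mathcal L_B). \tag{12}
$$

### A. The density at a maximum

Let $f$ be real with bounded $C^3$ norm, and suppose that $b=1-\partial\bar\partial f$ is bounded below by a positive constant. For $\Psi\neq0$, let $w$ maximize $|\Psi(w)|^2e^{B\sum f(w_i)}$. Near any point $a$,

$$
|x-a|^2-f(x)=b(a)|x-a|^2+2\operatorname{Re}g(x)+O(|x-a|^3),
$$

where $g$ is a holomorphic polynomial.

Suppose that $p=\bar pB$ of the $w_i$ lie within a small distance $r$ of $a$. Put $I=\int_{|x-a|<r}|x-a|^2d\mu_w\le\bar pr^2$. Dilate these particles about $a$ by a complex factor $\xi$. In the Gaussian frame, $\Psi e^{-B\sum g}$ is holomorphic in $\xi$ and vanishes to order at least $d(p)$ at $\xi=0$. The Schwarz lemma on $|\xi|^2\le1+\sqrt r$ and the maximality of $w$ give

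$$
d(p)\log(1+\sqrt r)\le\sqrt r\,B^2b(a)I+CBpr^3 .
$$

For $B\ge r^{-5/2}$ this implies $\bar p^2/2\nu\le b(a)I+C\bar pr^{5/2}$, and in particular $\bar p\le Cr^2$. Completing the square,

$$
\int(r^2-|x-a|^2)_+\,d\mu_w=\bar pr^2-I\le\tfrac12\nu b(a)r^4+Cr^{9/2}.
$$

The kernel $2r^{-4}(r^2-|x|^2)_+$ has integral one. Letting $B\to\infty$ and then $r\to0$, we obtain for Lipschitz $h\ge0$

$$
\int h\,d\mu_w\le\nu\int hb\,dA+o(1). \tag{13}
$$

The error depends only on the bounds for $f$, $b$ and $h$.

### B. Long distances

Fix $z$, and write $\sigma=\sigma_z$ and $U=U^{\mu_z*\eta-\sigma}$. The minimizing property says that $\sigma$ maximizes $\int U\sigma'\,dA$ over $\sigma'\in\mathcal A$. Hence, for some level $U_0$ in the range of $U$, we have $\sigma=\nu$ on $\{U>U_0\}$ and $\sigma=0$ on $\{U<U_0\}$. On the latter set $U$ is superharmonic, so the set is empty by the minimum principle. Thus $h=U-U_0$ satisfies

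$$
h\ge0,\qquad \nu\int h=\int h\sigma,\qquad \int h\,(\mu_z*\eta-\sigma)=\int|\partial h|^2=D(z).
$$

Put $\tilde h=h*\eta$ and consider the convex function

$$
Y(t)=B^{-2}\max_w\Big[\log|\Psi(w)|^2+tB\sum_i\tilde h(w_i)\Big],\qquad 0\le t\le\gamma' .
$$

Here $1-t\partial\bar\partial\tilde h\ge1-\gamma'\nu>0$, and the $C^3$ norm of $\tilde h$ is bounded in terms of $\tau$ alone. For almost every $t$, Eq. (13) at a maximizer gives

$$
Y'(t)=\int\tilde h\,d\mu_w\le\nu\int h+\nu tD(z)+o(1).
$$

We integrate in $t$ and insert $w=z$ in $Y(\gamma')$. The result is

$$
B^{-2}\log|\Psi(z)|^2\le Y(0)-\gamma'D(z)+\tfrac12\nu\gamma'^2D(z)+o(1).
$$

Since $\nu\gamma'<1$, Eq. (3) yields, uniformly in $z$ and $\Psi$ at fixed $\tau$,

$$
|\Psi(z)|^2\le e^{-\gamma'B^2D(z)/2+o(B^2)}\|\Psi\|^2 . \tag{14}
$$

This proves (a) for $\rho\notin\mathcal A$. Indeed, $\rho*\eta\notin\mathcal A$ for small $\tau$, so $D$ is bounded away from zero near $\rho$.

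### C. Short distances

Put $\omega=(\gamma'-M)k<2$. From (5), for $p\ge1$,

$$
\gamma'p(p-1)-2d(p)\le(p-1)\big[(\gamma'-M)p-\tfrac2k(p-k)_+\big]\le\omega(p-1). \tag{15}
$$

Fix an integer $R>2$ with $\gamma'(1-2/R)\log(R/2)\ge\gamma\log R$. Take nested square grids of mesh $\tau R^{-s}$, $s\ge0$, with a common shift.

For a configuration of distinct points, choose $s_*\ge1$ such that $2\tau R^{-s_*}$ is less than every interparticle distance. For $s<s_*$ let $x_{i,s}$ be the center of the level-$s$ cell containing $z_i$, and put $x_{i,s_*}=z_i$. Define

$$
w_i(t)=x_{i,0}+\sum_{s<s_*}t_0t_1\cdots t_s\,(x_{i,s+1}-x_{i,s}).
$$

Then $w=z$ when all $t_s=1$, and $|w_i-z_i|\le(R+1)\tau$ when all $|t_s|\le R/2$. As $t_s\to0$, the particles in each level-$s$ cell collapse to one point. The Schwarz lemma in the polydisk, in Gaussian frames centered at the $z_i$, gives

$$
|\Psi(z)|^2\le e^{C\tau^2B^2}\,(R/2)^{-2\sum d(p)}\sup_{|w_i-z_i|\le(R+1)\tau}|\Psi(w)|^2 . \tag{16}
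$$

The sum runs over the occupied cells of all levels, and $p$ is the occupation number. We apply (15) and estimate the two resulting sums.

First, let $r_i=\min_{j<i}|z_i-z_j|$. At level $s$ we have $\sum(p-1)\le\#\{i:r_i\le2\tau R^{-s}\}$. Therefore

$$
(R/2)^{\omega\sum(p-1)}\le\Xi(z):=\prod_{i\ge2}R^2\max(1,2\tau/r_i)^\omega .
$$

Since $\omega<2$, successive integration over $z_N,z_{N-1},\dots$ gives $\int\Xi\le(CN)^N$.

Second, under a uniformly random shift, a pair at distance $r\le\tau R^{-s-1}$ shares a level-$s$ cell with probability at least $1-2/R$. Some shift therefore satisfies

$$
\sum p(p-1)\ge2(1-2/R)\sum_{i<j,\ |z_i-z_j|\le\tau}\Big[\log_R\frac{\tau}{|z_i-z_j|}-1\Big].
$$

The smoothed Green function $G_\tau=G*\eta*\eta$ obeys

$$
-C\tau^2\le G(x)-G_\tau(x)\le2\log_+(\tau/|x|)+C\mathbf 1_{|x|\le2\tau}+C\tau^2 . \tag{17}
$$

Let $\Theta(z)$ be the $\mu_z\otimes\mu_z$ measure of the pairs at distance at most $2(R+2)\tau$. By our choice of $R$, Eqs. (15)–(17) combine into

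$$
|\Psi(z)|^2e^{\gamma\sum_{i<j}(G-G_\tau)(z_i-z_j)}\le e^{CB^2(\Theta(z)+\tau^2)}\,\Xi(z)\sup_{|w_i-z_i|\le(R+1)\tau}|\Psi(w)|^2 . \tag{18}
$$

It remains to compare $D(w)$ with $D(z)$. Moving each particle along a segment writes $(\mu_w-\mu_z)*\eta$ as the divergence of a vector field. At $x$ this field is at most $C\tau^{-1}\mu_z\{x':|x'-x|\le(R+2)\tau\}$. Hence $\|(\mu_w-\mu_z)*\eta\|_G^2\le C\Theta(z)$, and

$$
\gamma'D(w)\ge\tfrac12(\gamma+\gamma')D(z)-C\Theta(z).
$$

Moreover, $G_\tau\ge-C$ everywhere and $G_\tau\ge\log(1/\tau)-C$ on the pairs counted by $\Theta$. Since $\|\mu_z*\eta\|_G^2\le2D(z)+C$, it follows that

$$
\Theta(z)\le\frac{C\,(D(z)+1)}{\log(1/\tau)} .
$$

Insert (14) in (18). For small $\tau$, the right side is at most

$$
\Xi(z)\exp\Big[-\tfrac12\gamma B^2D(z)+\frac{CB^2}{\log(1/\tau)}+o(B^2)\Big]\|\Psi\|^2 .
$$

Finally, expanding the square gives, uniformly for $\sigma\in\mathcal A$,

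$$
W_\sigma(z)=\sum_{i<j}(G-G_\tau)(z_i-z_j)+\tfrac12B^2\|\mu_z*\eta-\sigma\|_G^2+O(\tau B^2)+O_\tau(B).
$$

Both statements in (12) follow, with $\delta_\tau=C/\log(1/\tau)$.

## IV. Upper bound on the number of states

We now prove (a) for $\rho\in\mathcal A$. We approximate a zero mode, on configurations near $\rho$, by another zero mode with high-order zeros at chosen points. Its Taylor coefficients at those points can then be counted.

We use the Hörmander–Demailly theorem [12] in the following form. Suppose that $\varphi$ is an upper semicontinuous integrable function on $\mathbb T^N$ and that $B\delta_{ij}+\partial_i\bar\partial_j\varphi\ge b_*>0$ as a matrix of distributions. Then every $\bar\partial$-closed $(0,1)$-form $v$ with values in $\mathfrak L^{\boxtimes N}$ and finite weighted norm equals $\bar\partial u$ for some $u$ with

$$
\int|u|^2e^{-\varphi}\le b_*^{-1}\int|v|^2e^{-\varphi}. \tag{19}
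$$

### A. Choice of disks

Take $\varepsilon$ small, and put $\theta=\varepsilon^3$ and $b_0=(1-\gamma\nu)/2>\theta$. We write $o_\varepsilon(1)$ for quantities that vanish with $\varepsilon$. It suffices to prove (a) with such an error in place of $\varepsilon$.

The Lebesgue and Vitali theorems provide finitely many disjoint closed disks $D_j$ that cover all but an area $\varepsilon$, and on which $\rho$ has root mean square deviation at most $\theta^3$ from its mean $\rho_j$. Let $a_j$ be their centers and $q_j$ their areas. Discard those with $\rho_j<\varepsilon$. Then

$$
\sum_j\rho_jq_j\ge n-C\varepsilon,\qquad \sum_jq_js(\rho_j)\le S(\rho)+o_\varepsilon(1). \tag{20}
$$

Choose a neighborhood $O_1$ of $\rho$ such that, for $\mu\in O_1$, all $j$ and $0\le y\le q_j$,

$$
\begin{gathered}
\mu(D_j)\ge(1-\theta)\rho_jq_j,\qquad \mu(\{a_j\})<\tfrac12\rho_jq_j,\\
\int_{D_j}|x-a_j|^2d\mu\le(\tfrac12\rho_j+\theta)q_j^2,\qquad
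\int(y-|x-a_j|^2)_+\,d\mu\le\tfrac12\rho_jy^2+\theta q_j^2 .
\end{gathered} \tag{21}
$$

We may also require that, for all sufficiently small $\tau$ and all $\mu_w\in O_1$,

$$
\gamma\sup|U^{\sigma_w-\rho}|\le b_0\theta^2\min_jq_j/10 . \tag{22}
$$

Indeed, the minimizing property of $\sigma_w$ gives $\|\sigma_w-\rho\|_G^2\le\int U^{\sigma_w-\rho}\,d(\mu_w*\eta-\rho)$. The right side is small because the potentials are uniformly Lipschitz. The Poincaré inequality and the Lipschitz bound then give (22). Note that $O_1$ does not depend on $\tau$.

### B. The weight

Fix $w$ with $\mu_w\in O_1$ and one disk, whose index we drop. Put $b=1-\gamma\sigma_w-\theta$ and $\bar b=1-\gamma\rho_j-\theta$. Both are at least $b_0$. On the disk, $b-\bar b=\partial\bar\partial e$, where

$$
e(x)=\gamma U^{\sigma_w-\rho}(x)-\gamma\int_{D_j}\log\frac{|x-x'|^2}{q}\,(\rho(x')-\rho_j)\,dA(x').
$$

By (22) and the Cauchy–Schwarz inequality, $|e|\le e_*:=b_0\theta^2q/5$.

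For $0\le y\le q$ we construct a function $g_y$, modeled on the Hele-Shaw envelopes of [13]. Write $t=|x-a|^2$ and $y'=(y-\theta q)_+$. If $y'=0$, put $g_y=0$. Otherwise let

$$
g^{(1)}=\bar b\,\big[y'\log(t/y')+y'-t\big]\mathbf 1_{t\le y'}-e-e_*,\qquad
g^{(2)}=-\frac{b_0}{2q}(y-t)_+^2 .
$$

Both are nonpositive and satisfy $b+\partial\bar\partial g\ge0$ on the disk, and $g^{(2)}$ does so on all of $\mathbb T$. Define $g_y=g^{(1)}$ for $t\le y'$, $g_y=\max(g^{(1)},g^{(2)})$ on the rest of the disk, and $g_y=0$ outside.

On the circle $t=y'$ we have $g^{(1)}\ge-2e_*>g^{(2)}$. Near the outer circle $g_y\ge g^{(2)}$, with equality on and outside it. The submean inequality therefore survives both gluings, and

$$
b+\partial\bar\partial g_y\ge0,\qquad g_y\le0,\qquad g_y=0\ \text{ for }t\ge y,\qquad g_y\le\bar b\,y'\log t+C\ \text{ on the disk}. \tag{23}
$$

Restoring the indices, put $y_{ij}=\min(|w_i-a_j|^2,q_j)$ and

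$$
\varphi_w(z)=-\gamma W_{\sigma_w}(z)+B\sum_{i,j}g^{\,j,w}_{y_{ij}}(z_i).
$$

The complex Hessian of $-\sum_{i<j}G(z_i-z_j)$ is at least $-N$, because $\sum_{i<j}|\xi_i-\xi_j|^2\le N|\xi|^2$. That of $B\sum_iU^{\sigma_w}(z_i)$ is diagonal, with entries $N-B\sigma_w(z_i)$. Hence (23) gives $B+\partial\bar\partial\varphi_w\ge\theta B$.

Choose finitely many smooth real functions $f_\alpha$ such that $X(\mu)=\sum_\alpha(\int f_\alpha\,d(\mu-\rho))^2<4$ implies $\mu\in O_1$. Let $O=\{X<1\}$. Take a smooth $\chi_1:\mathbb R\to[0,1]$ that equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$. Our weight is

$$
\varphi=\Big(\sup_{\mu_w\in O_1}\varphi_w\Big)^*-\kappa_0B^2\chi_1(X(\mu_z)), \tag{24}
$$

where the star denotes upper semicontinuous regularization. The Hessian of the last term has norm $O(\kappa_0B)$. For a small $\kappa_0>0$, independent of $\tau$, we thus have $B+\partial\bar\partial\varphi\ge\theta B/2$. The weight is symmetric in the particles.

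### C. The corrected zero mode

Let $\chi(z)=\chi_1(X(\mu_z)-1)$. On the support of $\bar\partial\chi$ we have $2\le X\le3$. There the last term of (24) vanishes, and the choice $w=z$ gives $\varphi(z)\ge-\gamma W_{\sigma_z}(z)$.

Let $u$ be the solution of $\bar\partial u=\Psi\bar\partial\chi$ with least weighted norm. It depends linearly on $\Psi$ and has the same exchange symmetry. Equations (12) and (19) bound $\int|u|^2e^{-\varphi}$ by $e^{\delta_\tau B^2}\|\Psi\|^2$. Also $\varphi\le\gamma\delta_\tau B^2$ everywhere, with an additional $-\kappa_0B^2$ on $O$. Consequently

$$
\|u\|^2\le e^{C\delta_\tau B^2}\|\Psi\|^2,\qquad \int_O|u|^2\le e^{(C\delta_\tau-\kappa_0)B^2}\|\Psi\|^2 . \tag{25}
$$

The holomorphic section $\Psi'=\chi\Psi-u$ is again a zero mode. Both terms are square integrable against $\prod_{i<j}|z_i-z_j|^{-2\gamma}$. Since $\gamma>M$, this forces the Jastrow factor in (2). If $F$ were nonzero where $k+1$ coordinates coincide, the integral would diverge, because $(\gamma-M)k(k+1)=2k$ is the real dimension of the relative coordinates. Descriptions of vanishing conditions by such integrability are familiar from multiplier ideals and Cherednik algebras [14].

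Next, let a set $J$ of $p_j=\lfloor(1-\varepsilon)\rho_jq_jB\rfloor$ particles approach $a_j$. The last inequality in (21), with $y=p_j/(\rho_jB)$, gives

$$
\sum_{i\in J}y_{ij}\ge p_jy-\sum_i(y-y_{ij})_+\ge\frac{p_j^2}{2\rho_jB}-\theta q_j^2B .
$$

The pair terms and (23) then give $\varphi\le\Lambda\log\sum_{i\in J}|z_i-a_j|^2+\text{const}$, where

$$
\Lambda=\frac\gamma2p_j(p_j-1)+\bar b\Big(\frac{p_j^2}{2\rho_j}-\theta q_j^2B^2-\theta q_jp_jB\Big).
$$

Near these configurations $\chi=0$ by (21), so $\Psi'=-u$. Finiteness of the weighted norm forces $\Psi'$ to vanish in the variables $J$ to order at least

$$
\Lambda-p_j\ \ge\ \frac{p_j^2}{2\rho_j}-C\theta q_j^2B^2 . \tag{26}
$$

### D. Counting Taylor coefficients

Fix disjoint sets $I_j$ of $n_j=\lfloor(1-\theta)\rho_jq_jB\rfloor$ particle labels, and put $K_j=(\tfrac12\rho_j+2\theta)q_j^2B^2$. In the Gaussian frame at $a_j$, let $\mathsf T_j$ truncate the Taylor series in the variables $I_j$ to total degree below $K_j$.

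Then $\prod_j\mathsf T_j\Psi'$ lies in $\big(\bigotimes_j\mathcal V_j\big)\otimes\mathcal H$. Here $\mathcal V_j$ consists of the polynomials of the form (2) that have degree below $K_j$ and obey (26) for every $p_j$ of their variables. The space $\mathcal H$ is the boson or fermion space of the remaining particles. There are at most $C\varepsilon B$ of these, so $\dim\mathcal H\le e^{o_\varepsilon(1)B}$.

The dimension of $\mathcal V_j$ is the number of its leading exponents $l$. Each is admissible, and (26) implies

$$
\sum_{i>p_j}l_i\le(\varepsilon\rho_j+C\theta)q_j^2B^2 .
$$

This sum has $(\varepsilon-\theta)\rho_jq_jB+O(1)$ terms. Since $\rho_j\ge\varepsilon$ and $\theta=\varepsilon^3$, we get $l_{p_j}<(1+C\varepsilon)q_jB$. An integer $K$ has at most $e^{\pi\sqrt{2K/3}}$ partitions, so the entries with $i>p_j$ can be chosen in at most $e^{C\sqrt\varepsilon\,q_jB}$ ways. Therefore

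$$
\dim\mathcal V_j\le Z\big(p_j,(1+C\varepsilon)q_jB\big)\,e^{C\sqrt\varepsilon\,q_jB}\le e^{q_jB[s(\rho_j)+o_\varepsilon(1)]}.
$$

By (20), the kernel of the linear map $\Psi\mapsto\prod_j\mathsf T_j\Psi'$ has codimension at most $e^{B(S(\rho)+o_\varepsilon(1))}$.

For $\Psi$ in this kernel we have, on the covering space,

$$
\Psi'=\sum_j(1-\mathsf T_j)\,\mathsf T_1\cdots\mathsf T_{j-1}\Psi' .
$$

A homogeneous component is an average over rotations, which preserve the Gaussian factor. Each term thus has supremum at most a fixed power of $B$ times $\sup|\Psi'|$.

Suppose $\mu_z\in O$. By symmetry and (21) we may assume that $z_i\in D_j$ for $i\in I_j$, and then

$$
B\sum_{i\in I_j}|z_i-a_j|^2\le K_j':=(\tfrac12\rho_j+\theta)q_j^2B^2 .
$$

The $j$-th term vanishes to order at least $K_j$ in the variables $I_j$. Dilate them about $a_j$ with $|\xi|^2\le K_j/K_j'$. By the Schwarz lemma, the squared norm of this term at $z$ is at most its squared supremum times

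$$
\exp\big[-K_j\log(K_j/K_j')+K_j-K_j'\big]\le e^{-\kappa_1B^2},
$$

where $\kappa_1>0$ does not depend on $\tau$. Since $\Psi=\Psi'+u$ on $O$, Eqs. (3) and (25) give

$$
\int_O|\Psi|^2\le e^{[C\delta_\tau-\min(\kappa_0,\kappa_1)+o(1)]B^2}\|\Psi\|^2 .
$$

We choose $\tau$ last, small enough that the exponent is negative. This proves (a).

## V. Lower bound from parton states

We prove (b) by adapting the parton and symmetrization constructions [15] to many disks.

### A. Localized orbitals

Mollifying $\rho$ and mixing it slightly with the constant $n$ does not lower $S$, by concavity. We may thus assume that $\rho$ is smooth with values in $(0,\nu)$.

Choose small disjoint closed disks, with centers $a_j$ and areas $q_j$, that cover almost all of $\mathbb T$. Let $D_j$ now be slightly larger concentric disks, still disjoint. Take $\rho_j$ proportional to $\rho(a_j)$, with $\sum\rho_jq_j=n$. For a fine enough covering, $\rho_j\in(0,\nu)$ and $\sum q_js(\rho_j)\ge S(\rho)-\varepsilon/2$. There is also $\delta>0$ such that

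$$
\mu(D_j)\ge\rho_jq_j-\delta\ \text{ for all } j\quad\Longrightarrow\quad\mu\in O . \tag{27}
$$

Choose integers $n_j=\rho_jq_jB+O(1)$ with sum $N$.

Factor $\mathfrak L=\mathfrak L_1^{M}\otimes\mathfrak L_2\otimes\mathfrak L_3$ into Hermitian line bundles with uniformly positive curvature densities $Bb_\alpha$, such that on $D_j$

$$
b_1=\rho_j,\qquad b_2=b_3=\tfrac12(1-M\rho_j).
$$

To do so, extend $b_1$ smoothly with values in $(0,\nu)$ and put $b_2=(1-Mb_1)/2$. Change both by $O(1/B)$ outside the disks to make the fluxes integral, and define $\mathfrak L_3$ as the quotient.

Take $q_j<q_j'<q_j''<\text{area}(D_j)$. Write $w=x-a_j$ and $Q_{\alpha j}=\lfloor Bb_\alpha q_j'\rfloor$. The maximal pointwise norm of $w^l$ in the field $Bb$ is $A_b(l)=(l/eBb)^{l/2}$.

For $l<Q_{\alpha j}$ there is a holomorphic section $\phi^\alpha_{j,l}$ of $\mathfrak L_\alpha$ such that, in Gaussian frames,

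$$
\begin{gathered}
\phi^\alpha_{j,l}=\delta_{jj'}w^l+O(w^{Q_{\alpha j'}})\quad\text{at each } a_{j'},\\
|\phi^\alpha_{j,l}|\le CB\,A_{b_\alpha}(l)\ \text{ on }\mathbb T,\qquad
|\phi^\alpha_{j,l}|\le e^{-\kappa B}A_{b_\alpha}(l)\ \text{ outside }D_j .
\end{gathered} \tag{28}
$$

To construct it, multiply $w^l$ by a cutoff that is supported inside $D_j$ and equals 1 for $|w|^2\le q_j''$. The $\bar\partial$ derivative of the product is exponentially small relative to $A_{b_\alpha}(l)$, because $q_j'<q_j''$. Remove it by the one-variable version of (19), using near each center the weight

$$
Bb_\alpha\frac{q_j'}{q_j''}\Big[q_j''\log\frac{|w|^2}{q_j''}+q_j''-|w|^2\Big]\mathbf 1_{|w|^2\le q_j''}.
$$

This weight is nonpositive and keeps the curvature above a positive multiple of $B$. Its poles force the correction to vanish to the orders $Q_{\alpha j}$. The mean value inequality gives the pointwise bounds.

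### B. The states and their independence

In each disk choose an admissible pattern of $n_j$ particles with $l_{j,i}=i/\rho_j+o(B)$. By (8), there are $\exp[B\sum q_js(\rho_j)+o(B)]$ collections $\mathbf l$ of such patterns. Split each entry into the exponents

$$
l^1=i-1,\qquad l^2=\lfloor\lambda_{j,i}/2\rfloor,\qquad l^3=\lceil\lambda_{j,i}/2\rceil .
$$

Then $Ml^1+l^2+l^3=l_{j,i}$ and $l^\alpha=b_\alpha l_{j,i}+o(B)<Q_{\alpha j}$.

Divide the indices $(j,i)$ into $k$ classes according to $i$ modulo $k$. By (4), within one class and one disk the exponents $l^2$ are distinct, and so are the $l^3$. Define

$$
\Psi_{\mathbf l}=\big(\det\phi^1\big)^M\sum_{J_1,\dots,J_k}\ \prod_{a=1}^k\det\nolimits_a\phi^2(z_{J_a})\,\det\nolimits_a\phi^3(z_{J_a}). \tag{29}
$$

The first determinant contains all the orbitals $\phi^1_{j,l^1}$, and $\det_a$ contains the orbitals of class $a$. The sum runs over ordered partitions of the particles into sets of the matching sizes. It is symmetric, and it vanishes when $k+1$ particles coincide, since two of them lie in the same set. Hence $\Psi_{\mathbf l}\in\mathcal L_B$.

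Put $A_{\mathbf l}=\prod_{j,i}A_1(l_{j,i})$. Uniform continuity of $x\log x$ on bounded intervals gives $A_{b_1}(l^1)^MA_{b_2}(l^2)A_{b_3}(l^3)=A_1(l_{j,i})e^{o(B)}$. The expansion of (29) has $e^{o(B^2)}$ terms. If $\mu_z\notin O$, then by (27) every term has at least $\delta B/2$ orbitals evaluated outside their own disk. Thus, for some $\kappa'>0$,

$$
|\Psi_{\mathbf l}|\le e^{o(B^2)}A_{\mathbf l}\ \text{ everywhere},\qquad |\Psi_{\mathbf l}|\le e^{-\kappa'B^2}A_{\mathbf l}\ \text{ if }\mu_z\notin O . \tag{30}
$$

Now expand (29) at the configuration with $n_j$ particles at each $a_j$. By (28), the orbitals of type $\alpha$ in a given term contribute a degree of at least

$$
\sum_jn_jQ_{\alpha j}-\sum(Q_{\alpha j}-l^\alpha),
$$

where the second sum runs over orbitals evaluated at their own center. The degree is lowest exactly when all of them are.

The lowest homogeneous part of $\Psi_{\mathbf l}$ is therefore, up to a phase, a product over $j$ of the expressions (29) formed from pure monomials. Each product of two determinants has its class of $\lambda$ as leading exponent, with coefficient one. So the leading monomial of the lowest part is $w^{\mathbf l}$, with a coefficient of modulus at least one.

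Let $\mathsf C_{\mathbf l'\mathbf l}$ be $A_{\mathbf l'}/A_{\mathbf l}$ times the coefficient of $w^{\mathbf l'}$ in $\Psi_{\mathbf l}$. Ordered by increasing degree and then in decreasing lexicographic order, this matrix is triangular, and $|\det\mathsf C|\ge1$. For $\Psi_x=\sum x_{\mathbf l}\Psi_{\mathbf l}/A_{\mathbf l}$, Cauchy's estimates with (3) and (30) give

$$
\|\mathsf C\|\le e^{o(B^2)},\qquad \|\mathsf Cx\|\le e^{o(B^2)}\|\Psi_x\| .
$$

Since $|\det\mathsf C|\ge1$, at least half of the singular values are at least $\|\mathsf C\|^{-1}$. On the corresponding subspace $\|\Psi_x\|\ge e^{-o(B^2)}\|x\|$. By (30), on the other hand, $\int_{O^c}|\Psi_x|^2\le e^{-\kappa'B^2}\|x\|^2$ for large $B$. This proves (b) and completes the proof of the theorem.

## VI. Edge states in an arbitrary potential

### A. Higher modes and the full spectrum

Let $V$ be continuous and $H_V=\Pi\sum_iV(z_i)\Pi$. This is the Hamiltonian in the limit of an infinitely strong parent interaction. The theorem proves (1), and Legendre duality turns its right side into

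$$
\Phi(\beta)=\min_E\Big[\int P\big(\beta(E-V)\big)dA-\beta En\Big],\qquad \rho_\beta(x)=P'\big(\beta(E-V(x))\big). \tag{31}
$$

Here $\beta>0$, and $\rho_\beta$ is the unique maximizer. The mean density of the Gibbs state converges weakly to $\rho_\beta$. To see this, replace $V$ by $V+tf$ and differentiate the convergent convex functions (1) at $t=0$.

Let $e_0=\min_{\mathcal A}\int V\rho$. By (a) and (b), the ground-state energy is $Be_0+o(B)$. For $e>e_0$, the number $\mathcal N(e)$ of eigenvalues below $Be$ satisfies

$$
\lim_{B\to\infty}\frac1B\log\mathcal N(e)=\max\Big\{S(\rho):\int V\rho\le e\Big\}=\inf_{\beta>0}\,[\beta e+\Phi(\beta)] . \tag{32}
$$

The upper bound follows from $\mathcal N(e)\le e^{\beta Be}\operatorname{Tr}e^{-\beta H_V}$. The lower bound follows from (b), and the two expressions agree by convex duality.

This counts the macroscopic radial excitations. Every profile between $0$ and $\nu$ occurs, however broad its boundary, and its multiplicity is $e^{BS(\rho)+o(B)}$.

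### B. The central charge

The low-energy limit is governed by $\mathcal R(y)=P(y)-\nu y_+\ge0$. Its integral is a standard kind of dilogarithm sum [9,16], which we evaluate for completeness. Put

$$
u,v=e^{y/2\pm i\vartheta},\qquad e^{y/2}=\frac{\sin(k+1)\vartheta}{\sin(k+2)\vartheta},
$$

where $\vartheta$ runs from $i\infty$ to $0$ and then to $\pi/(k+2)$. Then $u^{k+1}(1-u)=v^{k+1}(1-v)$.

Summing two geometric series shows that the positive vector $e^{ya/2}(u^{k+1-a}-v^{k+1-a})/(u-v)$ is an eigenvector of (6). Its eigenvalue is

$$
e^{P_0}=\frac{u^{k+1}}{1-v}=\frac{v^{k+1}}{1-u}.
$$

For the Rogers dilogarithm $L(u)=\mathrm{Li}_2(u)+\frac12\log u\log(1-u)$, these relations give

$$
d[L(u)+L(v)]=\tfrac12(P_0\,dy-y\,dP_0).
$$

The right side is unchanged by the shift in (7), and its total integral is $\int\mathcal R\,dy$. At the start of the path $L(u)+L(v)=\pi^2/6$. At the end, the inversion formula for $\mathrm{Li}_2$ gives $2\pi^2/3-\pi^2/(k+2)$. Therefore

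$$
\int\mathcal R(y)\,dy=\frac{\pi^2c}{6},\qquad c=\frac{3k}{k+2}. \tag{33}
$$

### C. Neutral edge states

Let $\Omega(E)$ be the area of $\{V<E\}$, and let $\nu\Omega(E_F)=n$. Assume that $\Omega$ is $C^1$ near $E_F$ and that $\Omega'=\Omega'(E_F)>0$. This holds if $V$ is smooth and $E_F$ is a regular value. In that case

$$
B\Omega'=\oint_{V=E_F}\frac{dl}{2\pi v_d},
$$

where $v_d=|\nabla V|/2B$ is the drift velocity. The edge may have any shape and several components.

In (31), the part $\nu\int(E-V)_+-En$ has a nondegenerate minimum $-e_0$ at $E_F$. Since $\mathcal R\ge0$ and its integral over $\mathbb T$ is bounded, the minimizing $E$ tends to $E_F$ as $\beta\to\infty$. Equation (33) then gives

$$
\Phi(\beta)=-\beta e_0+\frac{\pi^2c\,\Omega'}{6\beta}+o(1/\beta).
$$

Measure the excitation energy $B(e-e_0)$ in units of $1/(B\Omega')$, and call the result $K$. For a circular droplet in a harmonic trap, $K$ is the level used in [1]. From (32),

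$$
\log\mathcal N=2\pi\sqrt{\frac{cK}{6}}\;(1+o(1)), \tag{34}
$$

where first $B\to\infty$ and then $e\downarrow e_0$. For $k=1$ this is the growth of the number of partitions of $K$, which counts the states of one chiral boson. For $k\ge2$ the parafermion sector adds $c-1$.

### D. The first correction to the chiral boson

For Laughlin states, (6) and (7) reduce to $y=mP+\log(1-e^{-P})$, the equation of [8]. Integrating over horizontal slices,

$$
\int y\,\mathcal R(y)\,dy=\frac12\int_0^\infty\big(m^2P^2-y(P)^2\big)\,dP=(m-1)\zeta(3).
$$

If $\Omega$ is $C^2$ near $E_F$, the free energy per flux quantum at temperature $T=1/\beta$ is therefore

$$
-T\Phi=e_0-\frac{\pi^2}{6}\Omega'(E_F)\,T^2+(m-1)\zeta(3)\,\Omega''(E_F)\,T^3+o(T^3). \tag{35}
$$

A free chiral boson gives only the $T^2$ term. The next term depends on the filling factor and is present whenever $\Omega''(E_F)\ne0$.

## VII. Discussion

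The comparison in [1] relied on rotational symmetry and on an assumed relation between energy and angular momentum. We have derived the asymptotic level counting from the projected potential itself, for droplets of any shape and for the non-abelian states as well. Equation (32) extends it to all extensive energies, with the conformal result (34) as its low-energy limit. The Laughlin energy formula of [5,6] corresponds to the endpoint $e=e_0$. Equation (9) also allows continuous mean-field interactions.

The proof depends on the strict inequality $2/(k+1)<2/k$. A weight with the smaller exponent enforces the clustering condition, while the vanishing orders of large clusters are governed by the larger one. The difference supplies the positive curvature needed in (19), which is why no gap or screening hypothesis enters.

The results concern the leading exponential order, on a torus, for potentials that vary on the scale of the droplet. They do not resolve individual low-lying levels or walls that are steep on the magnetic length. The argument also does not cover nonunitary clustering conditions such as the Gaffnian.
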